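# The critical value of rainbow percolation is 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join two points $(x,t_x)$, $(y,t_y)$ of a unit Poisson process on $\mathbb R\times(0,1)$ when $(t_x\vee t_y)|x-y|\le\beta$. Gracar and Lees proved that the percolation threshold of this graph lies in $[1,31]$. We prove that it equals $2$. There is an infinite component at the threshold, and the percolation density jumps there from $0$ to more than $0.88$. We also find the tail of the finite components, up to constants, for every $\beta\ge2$. Finally, we show that $2$ is the sharp constant for the same connection rule on $\mathbb Z$ with general independent radii.

## 1. Introduction

Let $\mathcal X$ be a Poisson process of intensity $\lambda$ on $\mathbb R\times(0,1)$. We identify a vertex $(x,t_x)$ with its position $x$, and call it *older* the smaller its mark $t_x$ is. The graph $G$ has the edges
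$$x\sim y\iff (t_x\vee t_y)\,|x-y|\le\beta. \tag{1}$$
Equivalently, $|x-y|$ is at most the smaller of the two radii $\beta/t_x$ and $\beta/t_y$. By rescaling space, only the product $\lambda\beta$ matters, so we take $\lambda=1$.

Let $\mathbb P_t$ be the law of the graph with an added vertex $o=(0,t)$, and let $\mathbb P^o=\int_0^1\mathbb P_t\,dt$. Write $C$ for the component of $o$, and put
$$\theta(\beta)=\mathbb P^o(|C|=\infty),\qquad \beta_c=\inf\{\beta:\theta(\beta)>0\}.$$

### Previous results

The connection rule was introduced on the lattice by Yukich [8]. The graph $G$ is a boundary case that the one-dimensional criteria of Gracar, Lüchtrath and Mönch [4] do not decide.

To my knowledge, the best previous results are those of Gracar and Lees [3]. Their Theorems 1 and 2 give
$$1\le\beta_c\le31.$$
Their Theorem 4 says that on $\mathbb Z$, with Pareto radii of shape $1$ and scale $x_m<1$, all components are finite.

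Their simulations suggest $\beta_c\approx2$ and a jump of $\theta$ of height about $0.9$. They leave open the value of $\beta_c$, the case $\beta=1$, and the existence of a jump. For independent edges with inverse-square decay, a jump was proved by Aizenman and Newman [1].

### New results

**Theorem 1.**

(a) *If $\beta<2$, then almost surely all components of $G$ are finite.*

(b) *If $\beta\ge2$, then almost surely $G$ has exactly one infinite component, and*
$$\theta(\beta)\ \ge\ 1-\frac{\beta+1}{\beta+2}\,e^{-\beta}-e^{-2\beta}.$$

*In particular $\beta_c=2$ and $\theta(\beta_c)>0.88$.*

Below, the implicit constants in $\asymp$, $\lesssim$ and $\gtrsim$ depend only on $\beta$.

**Theorem 2.** *For $n\ge2$,*
$$\mathbb P^o(n\le|C|<\infty)\asymp\begin{cases}1/\log n,&\beta=2,\\[2pt] n^{-(2\beta-1-\sqrt{4\beta+1})},&\beta>2.\end{cases}$$
*Hence, for $\beta\ge 2$, the mean $\mathbb E^o[|C|;|C|<\infty]$ is infinite if and only if $\beta\le(3+\sqrt6)/2$.*

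This is an analogue, with an explicit exponent and explicit endpoints, of the intermediate phase found by Imbrie and Newman [5] for independent edges.

**Theorem 3.** *Let $(R_i)_{i\in\mathbb Z}$ be i.i.d. in $[0,\infty)$, and join $i\ne j$ when $|i-j|\le R_i\wedge R_j$. Put $p_k=\mathbb P(R_0\ge k)$ for integers $k\ge1$.*

(a) *If $p_1<1$ and $\limsup_k kp_k<2$, then almost surely all components are finite.*

(b) *If $kp_k\ge2$ for all large $k$, then almost surely there is an infinite component.*

Theorem 4 of [3] is the case $p_k=x_m/k$ of part (a). As another example, take Pareto radii of shape $1$ and any scale $x_m$, and keep each site independently with probability $p<1$. The resulting graph percolates if and only if $p\,x_m\ge2$.

The age-dependent random connection model with indicator profile contains $G$. So Theorem 1 also lowers the bound $31$ for that model in [3, Theorem 3] to $2$.

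### Method

We split an interval at its oldest interior vertex, as in a Cartesian tree [7]. This gives a closed nonlinear equation for the probability that the ends of the interval are not connected inside it. End-to-end recursions of this kind were used on a deterministic hierarchical graph by Boettcher, Singh and Ziff [2].

We do not solve the equation. Instead we show that two moments $u,m$ of its solution satisfy the exact identity
$$m'=u\,(2-\beta-2m-\beta u).$$
Both halves of Theorem 1 follow from it.

We use standard facts about Poisson processes [6]: the Mecke equation, ergodicity under translations, and the Harris–FKG inequality [6, Theorem 20.4]. The last says that an increasing and a decreasing square-integrable function of the configuration have nonpositive covariance. Almost surely all positions are distinct, all marks are distinct, and bounded intervals contain finitely many vertices.

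## 2. Broken intervals

For Theorem 3 we need a slightly larger graph. Fix a measurable $\pi:(0,\infty)\to[0,1]$ with $\int_\beta^\infty\pi>0$. To obtain $G^\pi$ from $G$, independently join each pair of consecutive vertices by an *extra edge* with probability $1-\pi(L)$, where $L$ is their distance. The choice $\pi\equiv1$ gives $G$.

Sections 2–4 concern $G^\pi$. Note that an edge passing over a vertex always satisfies (1).

For vertices $a<b$, call $[a,b]$ **broken** if $a$ and $b$ are not connected in the subgraph induced on $[a,b]$. Let $\mathcal X_t$ be the set of vertices with mark at most $t$.

**Lemma 4.** *If $x<y<w$ are vertices, $x\sim w$ and $t_y\le t_x\vee t_w$, then $x\sim y$ and $y\sim w$.*

*Proof.* Replacing $x$ or $w$ by $y$ increases neither factor in $(t_x\vee t_w)|x-w|$. ∎

The next lemma is a version of the rainbow confinement idea of [3].

**Lemma 5.** *Let $a<c\le d<b$ be consecutive vertices of $\mathcal X_t$, and suppose that $[a,c]$ and $[d,b]$ are broken. Assume one of the following:*

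(i) *$c=d$ and $t_c=t$;*

(ii) *$c<d$, and both $\beta/t_c$ and $\beta/t_d$ are less than $\min(c-a,\,b-d)$.*

*Let $S$ consist of the vertices in $[c,d]$, those connected to $c$ within $[a,c]$, and those connected to $d$ within $[d,b]$. Then $S\subset(a,b)$, and no edge leaves $S$.*

*Proof.* The inclusion holds because both intervals are broken. Let $x\in S$ and $x\sim w$. We show that $w\in S$. This is clear if $w\in[c,d]$, so by symmetry assume $w>d$.

Suppose first that $x<d$. If $t_x\vee t_w<t_d$, then $x,w\in\mathcal X_t$. This forces $x=c<d$ and $w\ge b$, which contradicts (ii). So Lemma 4 applies and gives $d\sim w$. Replacing $x$ by $d$, we may therefore assume $x\in[d,b)$.

If $w\le b$, then $w\in S$. Suppose $w>b$. In case (ii) we have $x\ne d$, because $\beta/t_d<b-d$. So in both cases $t_x\ge t\ge t_b$, and Lemma 4 gives $x\sim b$. This is impossible, since $[d,b]$ is broken. ∎

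For $L>0$ and $0<t\le1$, let $H(L,t)$ be the graph built by the rules of $G^\pi$ on the two endpoints $(0,t)$, $(L,t)$ and a unit Poisson process on $(0,L)\times(t,1)$. Put
$$Q(L,t)=\mathbb P\big([0,L]\text{ is broken in }H(L,t)\big).$$
We will often use the following consequence of (1).

> $(*)$ Lowering the mark of one endpoint does not change $H(L,t)$. Lowering both marks can only add the edge between the two endpoints.

**Lemma 6.** *If $Lt\le\beta$, then $Q(L,t)=0$. If $Lt>\beta$, then*
$$e^{-Lt}Q(L,t)=e^{-L}\pi(L)+\int_t^1e^{-Lr}B(L,r)\,dr, \tag{2}$$
*where*
$$B(L,r)=2\int_0^LQ(y,r)\,dy-\int_0^LQ(y,r)\,Q(L-y,r)\,dy\ \in[0,L].$$

*Proof.* If $Lt\le\beta$, the endpoints are adjacent. Let $Lt>\beta$. With probability $e^{-L(1-t)}$ there is no interior vertex, and then $[0,L]$ is broken with probability $\pi(L)$.

Otherwise, let $(y,r)$ be the oldest interior vertex. It has density $e^{-L(r-t)}\,dy\,dr$. Every edge passing over $y$ has an interior endpoint, so by Lemma 4 it can be replaced by two edges through $y$. Hence
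$$[0,L]\text{ is broken}\iff[0,y]\text{ or }[y,L]\text{ is broken}. \tag{3}$$
Given $(y,r)$, the graphs on these two intervals are independent copies of $H(y,r)$ and $H(L-y,r)$, by $(*)$. Integrating over $(y,r)$ and multiplying by $e^{-Lt}$ gives (2). ∎

## 3. An exact identity

Change variables to $s=\log(1/t)\ge0$ and $z=Lt$. Put
$$q_s(z)=Q(ze^s,e^{-s}),\qquad \langle\varphi\rangle_s=\int_\beta^\infty\varphi(z)\,q_s(z)\,e^{-z}\,dz.$$
Thus $q_s=0$ on $(0,\beta]$, and $q_0=\pi$ on $(\beta,\infty)$.

**Lemma 7.** *Let $\varphi\in C^1[\beta,\infty)$ satisfy $\varphi(\beta)=0$, with $\varphi$ and $\varphi'$ of at most polynomial growth. Then $s\mapsto\langle\varphi\rangle_s$ is locally absolutely continuous on $[0,\infty)$, and for almost every $s$,*
$$\frac{d}{ds}\langle\varphi\rangle_s=\langle\mathcal L\varphi\rangle_s-\int_\beta^\infty\!\!\int_\beta^\infty\varphi(x+y)\,q_s(x)q_s(y)\,e^{-x-y}\,dx\,dy, \tag{4}$$
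*where*
$$\mathcal L\varphi(z)=2e^z\int_z^\infty\varphi(y)e^{-y}\,dy-(z\varphi(z))'.$$

*Proof.* Extend $\varphi$ by zero to $(0,\beta)$. The extension is locally Lipschitz because $\varphi(\beta)=0$. Let $f(L,t)$ denote the right side of (2), now for all $L>0$. Then
$$\langle\varphi\rangle_s=\int_0^\infty t\,\varphi(Lt)\,f(L,t)\,dL.$$

We have $0\le f\le e^{-Lt}$ and $\partial_tf=-e^{-Lt}B(L,t)$ almost everywhere. So on any interval $[t_0,1]$ with $t_0>0$, the integrand is Lipschitz in $t$, with constant at most a polynomial in $L$ times $e^{-Lt_0}$. By Fubini's theorem, the integral is absolutely continuous and can be differentiated under the integral sign almost everywhere.

Now use $d/ds=-t\,\partial_t$ and $tB(z/t,t)=2\int_0^zq_s-(q_s*q_s)(z)$. This gives
$$\frac d{ds}\langle\varphi\rangle_s=-\langle(z\varphi)'\rangle_s+\int_\beta^\infty\varphi(z)e^{-z}\Big(2\int_0^zq_s(y)\,dy-(q_s*q_s)(z)\Big)dz.$$
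Exchanging the order of integration gives (4). ∎

Define
$$u(s)=\langle1\rangle_s,\qquad m(s)=\langle z-\beta\rangle_s.$$
For $\varphi(z)=z-\beta$ we have
$$\mathcal L\varphi=2(z-\beta+1)-(2z-\beta)=2-\beta,\qquad \varphi(x+y)=\varphi(x)+\varphi(y)+\beta.$$
So (4) becomes
$$\boxed{\,m'=u\,(2-\beta-2m-\beta u)\,}\qquad\text{for almost every }s. \tag{5}$$

## 4. No percolation below 2

Theorem 1(a) is the case $\pi\equiv1$ of the following.

**Proposition 8.** *If $\beta<2$, then almost surely all components of $G^\pi$ are finite.*

*Proof.* **Step 1: $u$ stays bounded below.** Splitting the integral for $u$ at $\beta+\delta$ gives $u\le\delta+m/\delta$ for every $\delta>0$. Hence $u\le2\sqrt m$.

Let $m_*>0$ solve $2m_*+2\beta\sqrt{m_*}=2-\beta$. By (5), $m'\ge0$ almost everywhere on the set $\{m<m_*\}$. Also $m(0)>0$, by the assumption on $\pi$. Therefore
$$m(s)\ge\min(m(0),m_*)>0\quad\text{for all }s.$$

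By Cauchy–Schwarz, $m^2\le u\int_\beta^\infty(z-\beta)^2e^{-z}dz\le2u$. So there is $\eta>0$ with $u(s)\ge2\eta$ for all $s$. Setting $\beta_1=\beta+\eta$, we obtain
$$\int_{\beta_1}^\infty q_s(z)e^{-z}\,dz\ge\eta\qquad\text{for all }s\ge0. \tag{6}$$

**Step 2: confinement.** Fix $M>0$ and $t=e^{-s}$. Let $a<c<0<d<b$ be the two nearest vertices of $\mathcal X_t$ on each side of $0$. The variables $t|c|$, $td$, $t(c-a)$, $t(b-d)$ are standard exponentials, and $t_c,t_d$ are uniform on $(0,t)$. All six are independent. Consider the event
$$|c|,\,d>M,\qquad t_c,\,t_d>t\beta/\beta_1,\qquad t(c-a),\ t(b-d)>\beta_1.$$

On this event, condition (ii) of Lemma 5 holds. In particular, neither $\{a,c\}$ nor $\{d,b\}$ satisfies (1). By $(*)$, given $\mathcal X_t$, the graphs on $[a,c]$ and $[d,b]$ are then independent copies of $H(c-a,t)$ and $H(b-d,t)$.

If both intervals are broken, Lemma 5 shows that every vertex in $[-M,M]$ has a finite component. By (6),
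$$\mathbb P(\text{every vertex in }[-M,M]\text{ has a finite component})\ \ge\ e^{-2Mt}\,(\eta/\beta_1)^2\,\eta^2 .$$
Let $t\to0$ and then $M\to\infty$. It follows that all components are finite with probability at least $\eta^4/\beta_1^2$.

This event is translation invariant. The graph $G^\pi$ is ergodic, because the extra edges can be generated from i.i.d. labels on the vertices. So the probability is $1$. ∎

## 5. Percolation at and above 2

In Sections 5 and 6 we take $\pi\equiv1$ and $\beta\ge2$. Adding a vertex then never removes an edge, so being broken is a decreasing event.

**Lemma 9.** *The function $q_s(z)$ is nondecreasing in $z$ and nonincreasing in $s$. Moreover $u\le m$.*

*Proof.* For $L'<L$, build $H(L',t)$ from the points of $H(L,t)$ in $(0,L')$. Given a path from $0$ to $L$ in $H(L,t)$, let $x\sim w$ be its first step with $w\ge L'$. Since $t\le t_w$, the vertex $x$ is adjacent to $(L',t)$. Hence $Q(L',t)\le Q(L,t)$.

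The map $(x,r)\mapsto(tx,r/t)$ preserves both (1) and Lebesgue measure. So $q_s(z)$ is the probability that $(0,1)$ and $(z,1)$ are not connected through a unit Poisson process on $(0,z)\times(1,e^s)$. This is nonincreasing in $s$.

Finally, $\int_\beta^\infty(z-\beta-1)e^{-z}dz=0$, so
$$m-u=\int_\beta^\infty(z-\beta-1)\big(q_s(z)-q_s(\beta+1)\big)e^{-z}\,dz\ge0.\qquad∎$$

### Finite components seen from their oldest vertex

Let $\mathcal R$ be the event that $C$ is finite and $o$ is its oldest vertex. Let each vertex in a finite component of size at least $n$ send unit mass to the oldest vertex of its component. By stationarity, the expected mass sent from $[0,1)$ equals the expected mass received there. By the Mecke equation, this says
$$\mathbb P^o(n\le|C|<\infty)=\int_0^\infty e^{-s}\,\mathbb E_{e^{-s}}\big[|C|\,\mathbf 1_{|C|\ge n};\mathcal R\big]\,ds. \tag{7}$$

Under $\mathbb P_t$, let $a<0<b$ be the nearest vertices older than $o$. Then $Z_-=t|a|$ and $Z_+=tb$ are independent standard exponentials. Given them, the graphs on $[a,0]$ and $[0,b]$ are independent copies of $H(Z_-/t,t)$ and $H(Z_+/t,t)$.

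If one of these intervals is not broken, then $C$ contains a vertex older than $o$. Together with Lemma 5(i), this gives
$$\mathcal R=\{[a,0]\text{ and }[0,b]\text{ are both broken}\}. \tag{8}$$
On $\mathcal R$, the component $C$ consists of $o$ and the vertices connected to $o$ within one of the two intervals.

### Proof of Theorem 1(b)

**The density bound.** Let $N$ be the number of interior vertices of $H(L,t)$, and let $N_0$ be the number of them connected to $0$. When $[0,L]$ is broken, no vertex is connected to both endpoints. Reflection symmetry and the Harris–FKG inequality therefore give
$$\mathbb E[N_0;\text{broken}]\le\tfrac12\,\mathbb E[N;\text{broken}]\le\tfrac12\,L\,Q(L,t).$$
Apply this on both sides of $o$, with $t=e^{-s}$. By (8),
$$\mathbb E_t[|C|;\mathcal R]\ \le\ u^2+2u\cdot\tfrac12e^s\langle z\rangle_s=u^2+e^s\,u\,(m+\beta u).$$
Since $u\le e^{-\beta}$, equation (7) with $n=1$ yields
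$$1-\theta(\beta)\le e^{-2\beta}+\int_0^\infty u\,(m+\beta u)\,ds. \tag{9}$$

Using first $u\le m$, and then (5) with $\beta\ge2$, we get
$$u\,(m+\beta u)\le\frac{\beta+1}{\beta+2}\,u\,(2m+\beta u)\le-\frac{\beta+1}{\beta+2}\,m'.$$
As $m(0)=e^{-\beta}$ and $m\ge0$, the integral in (9) is at most $\frac{\beta+1}{\beta+2}e^{-\beta}$. This is the stated bound.

The bound is positive for all $\beta\ge2$. At $\beta=2$ it equals $1-\frac34e^{-2}-e^{-4}=0.8801\ldots$. By the Mecke equation and ergodicity, an infinite component exists almost surely.

**Uniqueness.** Let $E_M$ be the event that, for some $t$, there are consecutive vertices $a<-M$ and $b>M$ of $\mathcal X_t$ with $a\sim b$. For every $t$,
$$\mathbb P(E_M)\ge\mathbb P(Z_->Mt,\ Z_+>Mt,\ Z_-+Z_+\le\beta),$$
where $Z_\pm$ are independent standard exponentials. Letting $t\to0$ gives $\mathbb P(E_M)\ge\mathbb P(Z_-+Z_+\le\beta)>0$.

The events $E_M$ decrease in $M$, and their intersection is translation invariant. So the intersection has probability $1$.

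On $E_M$, an infinite component meeting $[-M,M]$ has an edge leaving $(a,b)$. By Lemma 4 it contains $a$ or $b$, and hence both. So at most one infinite component meets $[-M,M]$, for every $M$. ∎

## 6. The size of finite components

The proof of Theorem 2 uses two further facts: $q_s$ is concave, and $\mathcal L$ has an explicit positive eigenfunction.

**Lemma 10.** *For every $s$, the function $q_s$ is concave on $(\beta,\infty)$.*

*Proof.* Fix $t$. For $L>\beta/t$, equation (2) shows that $r\mapsto Q(L,r)$ is absolutely continuous on $[t,1]$, with
$$\partial_rQ=LQ-B,\qquad Q(L,1)=1.$$
Let $\psi\ge0$ be smooth with compact support in $(\beta/t,\infty)$. Put
$$\psi_r(L)=e^{-L(r-t)}\psi(L),\qquad J(r)=\int Q(L,r)\,\psi_r''(L)\,dL.$$
Since $\partial_r\psi_r''=-L\psi_r''-2\psi_r'$, for almost every $r$ we have
$$J'(r)=-\int B\,\psi_r''\,dL-2\int Q\,\psi_r'\,dL=\int(Q*Q)\,\psi_r''\,dL.$$
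Here the convolution is in $L$, and the last step is an integration by parts in the first term of $B$.

By Lemma 9, $Q(\cdot,r)$ agrees almost everywhere with the distribution function of a finite positive measure $\mu$. Hence
$$(Q*Q)(L)=\iint(L-x-y)_+\,\mu(dx)\,\mu(dy),$$
which is convex in $L$. So $J'\ge0$, and
$$\int Q(L,t)\,\psi''(L)\,dL=J(t)\le J(1)=0.$$
By (2), $Q(\cdot,t)$ is continuous on $(\beta/t,\infty)$. As $\psi$ was arbitrary, it is concave there. ∎

Put $h(s)=q_s(\beta+1)$, which is positive by (2). Monotonicity, concavity and $q_s\ge0$ give
$$h(s)\,\mathbf 1_{z\ge\beta+1}\ \le\ q_s(z)\ \le\ h(s)\max(1,z-\beta). \tag{10}$$
In particular $u\asymp h$.

Let $\kappa\ge1$ solve $\kappa+\sqrt\kappa=\beta$. Then
$$2(\kappa-1)=2\beta-1-\sqrt{4\beta+1}.$$

**Lemma 11.** *If $\beta=2$, then $h(s)\asymp(1+s)^{-1}$. If $\beta>2$, then $h(s)\asymp e^{-(\kappa-1)s}$.*

*Proof.* Take
$$\varphi(z)=e^z\,(z^\kappa e^{-z})''=z^{\kappa-2}\big((z-\kappa)^2-\kappa\big).$$
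It vanishes at $\beta$ and is positive on $(\beta,\infty)$. We compute
$$e^z\int_z^\infty\varphi(y)e^{-y}dy=z^\kappa-\kappa z^{\kappa-1},$$
$$(z\varphi)'=(\kappa+1)z^\kappa-2\kappa^2z^{\kappa-1}+\kappa(\kappa-1)^2z^{\kappa-2}.$$
It follows that $\mathcal L\varphi=(1-\kappa)\varphi$.

Let $F(s)=\langle\varphi\rangle_s$. By (10), $F\asymp h$, and the double integral in (4) is $\asymp h^2$. So
$$F'=(1-\kappa)F-gF^2,$$
where $g(s)$ lies between two positive constants. Solving the resulting linear equation for $1/F$ gives
$$\frac1{F(s)}=e^{(\kappa-1)s}\Big(\frac1{F(0)}+\int_0^se^{-(\kappa-1)r}g(r)\,dr\Big).$$
Both claims follow, since $\kappa=1$ exactly when $\beta=2$. ∎

### Proof of Theorem 2

By Lemma 11, it suffices to show that
$$\mathbb P^o(n\le|C|<\infty)\asymp\int_{\log n}^\infty h(s)^2\,ds. \tag{11}$$
We use the notation of (7) and (8), with $t=e^{-s}$.

**Upper bound.** Let $N$ be the number of vertices in $(a,b)$. Given $Z_\pm$, the variable $N-1$ is Poisson with mean at most $e^s(Z_-+Z_+)$. On $\mathcal R$ we have $|C|\,\mathbf 1_{|C|\ge n}\le n^{-j}N^{j+1}$ for each integer $j\ge0$.

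Apply Harris–FKG conditionally on $Z_\pm$, and then use (10). For fixed $j$,
$$
\begin{aligned}
e^{-s}\,\mathbb E_t\big[|C|\mathbf 1_{|C|\ge n};\mathcal R\big]
&\lesssim(e^s/n)^j\,\mathbb E\big[(1+Z_-+Z_+)^{j+1}q_s(Z_-)\,q_s(Z_+)\big]\\
&\lesssim(e^s/n)^j\,h(s)^2.
\end{aligned}
$$
In (7), use $j=0$ for $s\ge\log n$, and a fixed $j>2(\kappa-1)$ for $s<\log n$. The first range contributes at most a constant times the right side of (11). By Lemma 11, the second contributes $O(h(\log n)^2)$, which is of the same or smaller order.

**Lower bound.** Write $\theta=\theta(\beta)>0$. We first prove the following claim.

> There is $L_0\ge2$ such that, if $L\ge L_0$ and $Lr\le2$, then with probability at least $1/2$ at least $\theta L/2$ interior vertices of $H(L,r)$ are connected to an endpoint.

Realise the interior of $H(L,r)$ as the part of $\mathcal X$ in $(0,L)$, conditioned on containing no vertex of $\mathcal X_r$. The conditioning event has probability at least $e^{-2}$.

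A vertex of $(0,L)$ in the infinite component of $G$ has a path leaving $(0,L)$. The last vertex before the first exit has mark greater than $r$, so by (1) it is adjacent to $(0,r)$ or $(L,r)$. By the ergodic theorem, the unconditioned probability that fewer than $\theta L/2$ vertices of $(0,L)$ lie in the infinite component tends to $0$. This proves the claim.

Now let $t\le1/(2L_0)$, and require the following under $\mathbb P_t$.

1. The interval $[a,0]$ is broken. This has probability $u(s)\asymp h(s)$.
2. We have $Z_+\in[\beta+2,\beta+3]$, and the oldest vertex $(y,r)$ in $(0,b)$ satisfies $r\le2t$ and $ty\in[\frac12,1]$. This has a positive probability that does not depend on $t$.
3. The interval $[y,b]$ is broken. Since $r\ge t$ and $r(b-y)\ge\beta+1$, Lemma 9 shows that this has conditional probability at least $h(s)$.
4. The event in the claim holds on $[0,y]$. Since $y\ge L_0$ and $yr\le2$, this has conditional probability at least $\frac12$.

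Requirement 1 is independent of the others. Requirements 3 and 4 are independent given $(b,y,r)$. So all four hold with probability $\gtrsim h(s)^2$.

In that case $[0,b]$ is broken by (3), so $\mathcal R$ occurs. Also $o\sim y$, because $yr\le2\le\beta$. Hence $|C|\ge\theta e^s/4$. For large $n$, (7) now gives
$$\mathbb P^o(n\le|C|<\infty)\gtrsim\int_{\log(4n/\theta)}^\infty h(s)^2\,ds.$$
By Lemma 11, this is the lower bound in (11). The finitely many remaining $n$ follow by monotonicity in $n$.

Finally, the sum of the tail probabilities diverges exactly when $2(\kappa-1)\le1$. This is the condition $\beta\le\frac32+\sqrt{3/2}=(3+\sqrt6)/2$. ∎

## 7. The lattice: proof of Theorem 3

Only $\lfloor R_i\rfloor$ matters, so assume that the radii are integers.

Let $\mathcal Y$ be a unit Poisson process on $\mathbb R\times(0,\infty)$. Let $(x_i,T_i)$ be its oldest point in the cell $[i,i+1)$. The $T_i$ are independent standard exponentials.

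Let $\mathcal Y_\varepsilon$ be the set of points with mark below $\varepsilon$, and let $G_\varepsilon$ be the graph (1) on $\mathcal Y_\varepsilon$. The map $(x,t)\mapsto(\varepsilon x,t/\varepsilon)$ turns $G_\varepsilon$ into a copy of $G$.

### Part (a)

Choose $\limsup_k kp_k<\beta_0<\beta<2$. Put $\tau_0=\infty$ and $\tau_k=-\log(1-p_k)$ for $k\ge1$. Realise the radii as
$$R_i=\max\{k\ge0:T_i\le\tau_k\}.$$
We have $\tau_1<\infty$, and there is $k_0$ with $\tau_k\le\beta_0/k$ for all $k\ge k_0$. Set $\varepsilon=\min(\beta_0/k_0,\ \beta-\beta_0)$ and $K=\lceil\beta_0/\varepsilon\rceil$. Then
$$R_i\le\max(k_0,\beta_0/T_i)\le\beta_0/(T_i\wedge\varepsilon).$$
So a lattice edge $\{i,j\}$ with $|i-j|>K$ has $T_i,T_j<\varepsilon$ and
$$(T_i\vee T_j)\,|x_i-x_j|\le(T_i\vee T_j)\,(|i-j|+1)\le\beta_0+\varepsilon\le\beta.$$
Thus every lattice edge longer than $K$ gives an edge $x_i\sim x_j$ of $G_\varepsilon$.

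Consider two consecutive points of $\mathcal Y_\varepsilon$ at distance at least $K+1$. At least $K$ cells lie strictly between them. Call the pair *sealed* if the leftmost $K$ of these cells all have $R_i=0$, and in that case call those $K$ cells a *wall*. Given $\mathcal Y_\varepsilon$, such pairs are sealed independently, each with probability
$$p=e^{-K(\tau_1-\varepsilon)_+}>0.$$
Pairs at distance less than $K+1$ are never sealed.

Add to $G_\varepsilon$ an edge between each unsealed consecutive pair. The result is a rescaled copy of $G^\pi$ with $\pi(L)=p\,\mathbf 1_{L\ge\varepsilon(K+1)}$. By Proposition 8, all its components are finite.

The walls almost surely divide the rest of the line into bounded intervals, which we call rooms. Sites in walls are isolated. The points of $\mathcal Y_\varepsilon$ in one room are connected by the added edges. A lattice edge between different rooms is longer than $K$, so it gives an edge of $G_\varepsilon$ between those rooms.

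Hence each lattice component meets only finitely many rooms, and is finite.

### Part (b)

Take $\beta=2$. Choose $k_0\ge2$ such that $p_k\ge2/k$ for all $k\ge k_0$, and put $\varepsilon=p_{k_0}$. Define i.i.d. radii
$$R_i^*=\lceil2/T_i\rceil\,\mathbf 1_{T_i<\varepsilon}.$$
For $1\le k\le k_0$ we have $\mathbb P(R_i^*\ge k)\le\varepsilon\le p_k$. For $k>k_0$, the inequality $e^{-x}\ge(2-x)/(2+x)$, valid for $x\ge0$, gives
$$\mathbb P(R_i^*\ge k)\le1-e^{-2/(k-1)}\le2/k\le p_k.$$
So we may couple the radii with $R_i^*\le R_i$ for all $i$.

Suppose $x\sim y$ in $G_\varepsilon$, with $i=\lfloor x\rfloor\ne j=\lfloor y\rfloor$. Then
$$|i-j|\le\lceil|x-y|\rceil\le R_i^*\wedge R_j^*,$$
so $\{i,j\}$ is a lattice edge. By Theorem 1(b), $G_\varepsilon$ has an infinite component. Each cell contains finitely many of its points, so its image under $x\mapsto\lfloor x\rfloor$ is an infinite connected set of sites. ∎
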